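\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\head}[1]{\medskip\noindent\emph{#1.}}
\newcommand{\stmt}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\title{The strength of ensemble nonequivalence in networks with arbitrary hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prescribing the degrees of a random graph on $N$ nodes can break the equivalence of the microcanonical and canonical ensembles. The relative entropy per node, which measures this effect, has been determined only for restricted families of degree sequences. Here we prove that it is given by a convex variational formula of Bethe type for every graphical sequence with $o(N^2)$ links, whatever its hubs. The formula also holds for dense sequences, under a mild condition that cannot be dropped. It follows that: (1) at bounded mean degree, the Poisson formula known for maximum degree $o(\sqrt N)$ is valid if and only if the maximum degree is $o(N)$; (2) the Gaussian formula holds up to $o(N)$ whenever most canonical degree variances $\sigma_i^2$ diverge; (3) for arbitrary degree sequences, the ensembles are equivalent if and only if $\sum_i\ln(1+\sigma_i^2)=o(N)$.
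\end{abstract}

\maketitle

\head{Background}
A constraint can be imposed on every configuration of a system, which gives the microcanonical ensemble, or only on average, which gives the canonical ensemble. The two are called measure equivalent when their relative entropy $S_N$ is $o(N)$ \cite{Touchette}. Squartini, de Mol, den Hollander and Garlaschelli \cite{SMHG} showed that equivalence fails for graphs with given degrees $k_1,\dots,k_N$. For $k_{\max}=o(\sqrt N)$ they found the \emph{Poisson formula}
\begin{equation}
S_N=\sum_i g(k_i)+o(N),\qquad g(k)=\ln\frac{k!\,e^k}{k^k}.
\label{poisson}
\end{equation}
The restriction excludes scale-free networks with exponent $2<\gamma<3$ and no cut-off.

Later work treated modular graphs \cite{GHR17}. A Gaussian formula for $S_N$ was proposed in \cite{SG} and proved to leading order in three regimes in \cite{GHR18}. These proofs rest on asymptotic enumeration, which is available for sparse, certain heavy-tailed, nearly regular and well-conditioned dense sequences \cite{MW,GW,LW,BH,IM}. Nonrigorous cavity calculations appear in \cite{AB}. For arbitrary sequences with $L$ links, the best bounds we know are those of Mehrdad and Li (see \cite{M1} and \cite[eq.~(1)]{M2}). They locate $S_N$ within $O(N\ln(2+L/N))$, which is too coarse to determine $\lim S_N/N$ or to decide whether it vanishes.

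Here we determine $S_N$ up to $o(N)$, with no bound on the degrees and no use of asymptotic enumeration. The main new step is an entropy upper bound that matches the Bethe lower bound for directed graphs. A second step transfers the result to undirected graphs at a subextensive cost.

\head{Ensembles}
Let $\vec k$ be graphical, let $L=\frac12\sum_ik_i$, and let $\Omega$ be the number of simple graphs with degrees $\vec k$. The microcanonical ensemble is uniform on these graphs. For $x\in[0,1]^n$, let $P_x$ be the law of independent Bernoulli variables $R_j$ with means $x_j$. Write $h(x)$ for its entropy, $\sigma^2(x)=\sum_jx_j(1-x_j)$ for the variance of $\sum_jR_j$, and $d(x\|x')$ for the relative entropy of $P_x$ with respect to $P_{x'}$.

Let $\cQ$ be the set of symmetric $N\times N$ matrices $q$ with entries in $[0,1]$, zero diagonal and row sums $k_i$. We denote the $i$th row by $q_i$. In the canonical ensemble links are independent, and their probabilities form the matrix $p\in\cQ$ that maximizes $\frac12\sum_ih(q_i)$. Call the maximum $S_{\rm can}$. An entry of $p$ is $0$ or $1$ only if that entry is constant on $\cQ$, so stationarity gives
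\begin{equation}
\tfrac12\sum_id(q_i\|p_i)=S_{\rm can}-\tfrac12\sum_ih(q_i),\qquad q\in\cQ.
\label{pyth}
\end{equation}
Taking for $q$ an adjacency matrix, we recover the identity of \cite{SMHG},
\begin{equation}
S_N=S_{\rm can}-\ln\Omega=-\ln P_{\rm can}(\text{the degrees equal }\vec k).
\label{SN}
\end{equation}
We put $\sigma_i=\sigma(p_i)$ and let $n_i$ be the number of nodes of degree $k_i$. The letters $C,c$ denote positive constants, absolute unless a dependence is indicated.

\head{Specific relative entropy and the Bethe formula}
For $x\in[0,1]^n$ with integer sum $r$, define
\[
\phi(x)=h(x)-\max_\mu H(\mu),
\]
where $H$ is Shannon entropy and $\mu$ runs over the laws on $\{R\in\{0,1\}^n:\sum_jR_j=r\}$ with mean $x$. This is the entropy that a single node loses when its degree is made exact. Set
\begin{equation}
B_N=\min_{q\in\cQ}\sum_i\Big[\tfrac12d(q_i\|p_i)+\phi(q_i)\Big].
\label{BN}
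\end{equation}

\stmt{Theorem} \emph{Every graphical sequence satisfies $S_N\le B_N+CN^{15/16}\ln^2N$. Moreover,
\begin{equation}
S_N=B_N+o(N)
\label{main}
\end{equation}
provided that
\begin{equation}
\#\{i:\ n_i\le K\ \text{and}\ 1/K\le\sigma_i\le K\}=o(N)\quad\text{for every fixed }K.
\tag{H}
\end{equation}
In particular, eq.~\eqref{main} holds whenever $L=o(N^2)$.}
\smallskip

The last claim holds because there are at most $2\sqrt L+1$ distinct degrees, so at most $K(2\sqrt L+1)$ nodes have $n_i\le K$.

To prove the theorem, let $D$ be the number of $0$--$1$ matrices with zero diagonal whose row and column sums are both $\vec k$. These are the loopless directed graphs with in- and out-degrees $\vec k$. For a matrix $y$ with entries in $[0,1]$, zero diagonal and the same margins, define the Bethe entropy
\[
F(y)=\sum_ih(y_i)-\sum_i\phi(y_i)-\sum_j\phi(y_{\cdot j}),
\]
where $y_{\cdot j}$ is the $j$th column. By part (d) of the lemma below, $F$ is concave. It is also invariant under transposition, so its maximum is attained in $\cQ$. By eq.~\eqref{pyth}, the problem \eqref{BN} is therefore convex and $\max F=2(S_{\rm can}-B_N)$. The theorem now follows from eq.~\eqref{SN} and two propositions.

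\stmt{Proposition 1} \emph{We always have $\ln D\ge\max F$. Under {\rm(H)}, $\ln D\le\max F+o(N)$.}

\stmt{Proposition 2} \emph{We always have $0\le\ln D-2\ln\Omega\le CN^{15/16}\ln^2N$.}

\head{The cost of a single constraint}
For a set $Z$ of coordinates, put $m_Z(x)=\sum_{j\in Z}x_j+\sum_{j\notin Z}(1-x_j)$. Then $\sigma^2(x)\le m_Z(x)$ for every $Z$, and $m_Z(x)\le2\sigma^2(x)$ for $Z=\{j:x_j\le\frac12\}$.

\stmt{Lemma} \emph{Let $x\in[0,1]^n$ have integer sum $r$. The following hold uniformly in $n$.}

(a) \emph{$|e^{\phi(x)}-\sqrt{2\pi}\,\sigma(x)|\le C$.}

(b) \emph{$0\le\phi(x)\le g(r)$. For fixed $r$, $\phi(x)\to g(r)$ if and only if $\max_jx_j\to0$.}

(c) \emph{For $K,\eta>0$ there is $\delta=\delta(K,\eta)>0$ such that $\phi(x')\ge\phi(x)-\eta$ whenever $x'$ has sum $r$ and, for some $Z$, $m_Z(x)\le K$ and $\|x'-x\|_\infty+|m_Z(x')-m_Z(x)|\le\delta$.}

(d) \emph{$\frac12h-\phi$ is concave on the vectors with sum $r$.}

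\smallskip\noindent\emph{Proof.}
We use two facts about a sum $T$ of independent Bernoulli variables with variance $\sigma^2$, at an integer $l$ with $|l-\E T|\le1$:
\begin{equation}
P(T=l)=\frac{1+O(1/\sigma)}{\sqrt{2\pi}\,\sigma},\qquad
P(T=l)\ge c_K\ \text{ if }\ 1/K\le\sigma\le K.
\label{llt}
\end{equation}
The first is the local limit theorem \cite{Pitman}. The second follows by compactness. Indeed, fourth central moments are bounded, so every limit of such laws, after integer shifts, is unimodal with the limiting mean and a positive variance. It therefore charges every integer within distance $1$ of its mean.

Let $T=\sum_jR_j$. The maximizing law $\mu$ is an exponential family, namely $P_w$ conditioned on $T=r$ for some $w$ \cite{CDL}. Rescaling the odds, we may take $\sum_jw_j=r$. Put
\[
P=P_w(T=r),\qquad a_j=P_w(T-R_j=r-1),\qquad b_j=P_w(T-R_j=r).
\]
Then
\begin{equation}
x_j=\frac{w_ja_j}P,\qquad 1-x_j=\frac{(1-w_j)b_j}P,\qquad \phi(x)=-\ln P-d(x\|w).
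\label{tilt}
\end{equation}
The integer variable $T-R_j$ has mean $r-w_j$. Its variance is thus at least $w_j(1-w_j)$, and hence at least $\sigma^2(w)/2$. Finally, $\phi(x)$ is the relative entropy of $\mu$ with respect to $P_x$. So $\phi\ge0$, and the Gibbs variational principle gives, for every $\lambda\in\mathbb R^n$,
\begin{equation}
\phi(x)\ge\Lambda(x,\lambda):=-\ln\E_x\big[1_{\{T=r\}}e^{\lambda\cdot(R-x)}\big].
\label{dual}
\end{equation}

(a) Eqs.~\eqref{llt} and \eqref{dual} with $\lambda=0$ give $e^{\phi(x)}\ge\sqrt{2\pi}\sigma(x)-C$. Conversely, $e^{\phi(x)}\le1/P$. If $\sigma(w)$ is bounded, so is $1/P$, by eq.~\eqref{llt} and Chebyshev's inequality. If $\sigma(w)$ is large, then $1/P=\sqrt{2\pi}\sigma(w)+O(1)$ and $a_jb_j/P^2=1+O(1/\sigma(w))$. Eq.~\eqref{tilt} then gives $\sigma(x)=\sigma(w)+O(1)$.

(b) Let $r\ge1$. We follow an argument of Gurvits \cite{Gurvits}. By Newton's inequalities $l!\,P_w(T=l)$ is log-concave in $l$, hence at most $r!\,P\rho^{l-r}$ for some $\rho>0$. With $z=r/\rho$, Jensen's inequality gives
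\[
1\le\E_wz^{T-r}\le r!\,P\,e^rr^{-r}.
\]
Thus $\phi(x)\le-\ln P\le g(r)$. The same argument applies to any limit of the laws of $T$, and equality forces that limit to be Poisson. So $\phi(x)\to g(r)$ implies $\sum_jw_j^2=r-\sigma^2(w)\to0$, and then $\max_jx_j\le\max_jw_j/P\to0$. The converse follows from eq.~\eqref{dual} with $\lambda=0$ and the Poisson limit theorem.

(c) In this part constants depend on $K$ and $\eta$. If $\sigma^2(w)\le1-e^{-\eta}$, then $\phi(x)\le-\ln P\le\eta$ and we are done. Otherwise $\sigma(w)$ is bounded below, and it is bounded above by the proof of (a). Hence $a_j$, $b_j$, $P$ and $P_w(T=r\pm1)$ are all at least $c$.

Take $\lambda_j=\ln(b_j/a_j)$. By eq.~\eqref{tilt}, tilting $P_x$ by $e^{\lambda\cdot R}$ gives $P_w$, so $\Lambda(x,\lambda)=\phi(x)$. Now $a_j$ and $b_j$ are within $w_j$ of $P_w(T=r-1)$ and $P$, respectively. They are also within $1-w_j$ of $P$ and $P_w(T=r+1)$. Therefore
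\[
\lambda_j=\lambda^-+O(x_j)=\lambda^++O(1-x_j)
\]
for two bounded numbers $\lambda^\pm$. Fourier inversion gives
\[
e^{-\Lambda(x',\lambda)}=\frac1{2\pi}\int_{-\pi}^{\pi}\prod_j\psi(x'_j,\lambda_j+it)\,dt,\qquad
\psi(u,\zeta)=(1-u+ue^\zeta)e^{-\zeta u}=\psi(1-u,-\zeta).
\]
For bounded $\zeta$ we have $|\psi(u,\zeta)|\le e^{O(u)}$, so all partial products are bounded.

Call $j$ light if its term in $m_Z(x)$ is below a small $\beta$, and take $\delta\le\beta$. The light coordinates in $Z$ contribute
\[
\exp\Big[(e^\zeta-1-\zeta)\sum_{j\in Z\ \rm light}x'_j+O(\beta)\Big],\qquad\zeta=\lambda^-+it.
\]
Those outside $Z$ contribute the same expression with $1-x'_j$ and $\zeta=-\lambda^+-it$. At most $K/\beta$ coordinates are not light. Since $x$ and $x'$ have equal sums, each of the two light sums changes by at most $\delta(1+K/\beta)$ between $x$ and $x'$. The integrands for $x$ and $x'$ thus differ by $O(\beta)+O_\beta(\delta)$. As $e^{-\Lambda(x,\lambda)}\ge P\ge c$, choosing first $\beta$ and then $\delta$ gives $\Lambda(x',\lambda)\ge\phi(x)-\eta$. Now apply eq.~\eqref{dual} to $x'$.

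(d) By continuity we may assume $0<x_j<1$. Let $\Gamma$ be the covariance matrix of $\mu$ and $V={\rm diag}(x_j(1-x_j))$. The rows of $\Gamma$ sum to zero, and its off-diagonal entries are nonpositive by Newton's inequalities. Hence $\Gamma\le2V$. On zero-sum directions the Hessian of $h-\phi$ is $-\Gamma^{-1}\le-\frac12V^{-1}$, by Legendre duality, and $-\frac12V^{-1}$ is the Hessian of $\frac12h$. (For $r=1$ this concavity is due to Vontobel \cite{Vontobel}.) \hfill$\square$
\smallskip

We record three consequences, for vectors with integer sums and any $\eta>0$:
\begin{align}
\phi(x)&\le\eta+C_\eta\ln(1+\sigma^2(x)),\label{small}\\
|\sigma(x)-\sigma(x')|^2&\le d(x\|x'),\label{hell}\\
\phi(x')&\le\phi(x)+\tfrac14d(x\|x')+\frac{C}{1+\sigma(x')}.\label{stab}
\end{align}
For small $\sigma(x)$, eq.~\eqref{small} is (c) with $x'$ the rounding of $x$, for which $\phi(x')=0$. For other $\sigma(x)$ it follows from (a).

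For eq.~\eqref{hell}, write $x_j=\sin^2\alpha$ and $x'_j=\sin^2\alpha'$. The two standard deviations differ by at most $|\sin(\alpha-\alpha')|$. The relative entropy is at least $-2\ln\cos(\alpha-\alpha')\ge\sin^2(\alpha-\alpha')$, by Jensen's inequality. Sum over $j$ and use the triangle inequality.

For eq.~\eqref{stab}, put $d=d(x\|x')$. By (a) and eq.~\eqref{hell},
\[
\phi(x')-\phi(x)\le\ln\big[1+C(1+\sqrt d)e^{-\phi(x)}\big].
\]
This suffices when $\sigma(x')$ is bounded. When $\sigma(x')$ is large, either $d\ge\sigma^2(x')/4$, and then $d/4\ge\phi(x')$, or $\sigma(x)\ge\sigma(x')/2$, and then $e^{-\phi(x)}\le C/\sigma(x')$.

\head{Directed networks}
We prove Proposition 1. The lower bound is known. Straszak and Vishnoi \cite{SV}, building on \cite{AOG}, proved the following. For a bipartite factor graph with binary variables on its edges, whose local functions have real stable generating polynomials, the partition function is at least its Bethe approximation. Take the rows and columns as factors. Their polynomials are the elementary symmetric polynomials $e_{k_i}$, which are real stable, and the Bethe approximation is $\exp(\max F)$.

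For the upper bound we reveal rows one at a time, as in entropy bounds for permanents \cite{Rad,AR}. That repeated columns improve the Bethe approximation of a permanent was shown in \cite{ACSS}. Let $A$ be uniform on the $D$ matrices, let $R_i$ be its rows, and put $q=\E A\in\cQ$ and $\tau_i=\sigma(q_i)$. By symmetry $\tau_i$ depends only on $k_i$. For a set $I$ of rows, write $\bar R_I=|I|^{-1}\sum_{l\in I}R_l$.

\smallskip\noindent\emph{Step 1: two properties of $A$.}
First, two entries in the same row or column are nonpositively correlated. Indeed, $\sum_A\prod_{j\ne i}z_j^{1-A_{ij}}$ is the coefficient of $\prod_j\xi_j^{k_j}$ in
\[
\prod_{j\ne i}(z_j+\xi_j)\prod_{l\ne i}e_{k_l}(\xi_j:j\ne l).
\]
This polynomial is real stable, extracting coefficients preserves stability, and stability implies pairwise negative correlation \cite{BBL}. Columns follow by transposition. As in the proof of (d), we obtain
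\begin{equation}
{\rm Var}(v\cdot R_i)\le2\tau_i^2\ \text{ if }\|v\|_\infty\le1,\qquad
\E\|\bar R_I-\E\bar R_I\|_2^2\le|I|^{-2}\sum_{l\in I}\tau_l^2.
\label{var}
\end{equation}

Second, for $i\ne l$,
\begin{equation}
\big\|\E[R_i-R_l\mid\text{all other rows}]\big\|_1\le|k_i-k_l|+2(A_{il}+A_{li}).
\label{swap}
\end{equation}
To see this, note that the other rows determine $R_i+R_l$, and in particular $A_{il}$ and $A_{li}$. Among the columns $j\ne i,l$ with $A_{ij}+A_{lj}=1$, row $i$ occupies a uniformly random subset of known size. So on these columns the conditional mean of $R_i-R_l$ is constant, with sum $k_i-A_{il}-k_l+A_{li}$.

\smallskip\noindent\emph{Step 2: the chain rule.}
Number the rows in order of nonincreasing degree. Fix a large $K$, and call row $i$ \emph{wide} if $\tau_i>K$ and \emph{narrow} otherwise. Let $\omega$ be any function of the sums $\sum_{l\in I}R_l$, where $I$ runs over the narrow degree classes. Let $\cF_i$ be generated by $\omega$ and $R_1,\dots,R_{i-1}$, and put
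\[
y=\E[A\mid\omega],\qquad u_i=\E[R_i\mid\cF_i].
\]
By the definition of $\phi$, $H(R_i\mid\cF_i)\le\E[h(u_i)-\phi(u_i)]$. Since conditioning reduces entropy, each column $j$ satisfies
\[
\sum_iH(A_{ij}\mid\cF_i)\le H(A_{\cdot j}\mid\omega)\le\E[h(y_{\cdot j})-\phi(y_{\cdot j})].
\]
The left side, summed over $j$, is $\sum_i\E h(u_i)$. Hence
\begin{equation}
\ln D=H(A)\le H(\omega)+\E F(y)+\sum_i\varepsilon_i,\qquad\varepsilon_i=\E[\phi(y_i)-\phi(u_i)].
\label{chain}
\end{equation}
By (a) and the concavity of $\sigma$,
\begin{equation}
\varepsilon_i\le\E\phi(y_i)\le\ln(\sqrt{2\pi}\,\tau_i+C).
\label{crude}
\end{equation}
Suppose that $l>i$ and that rows $i,l$ are both wide or lie in the same class. Then the other rows determine $\cF_i$, so eq.~\eqref{swap} may be averaged conditionally on $\cF_i$ or on $\omega$.

\smallskip\noindent\emph{Step 3: wide rows.}
Let $i$ be wide, with $2^t\le\tau_i<2^{t+1}$. Let $I$ consist of $i$ and the next $2^t-1$ wide rows, assuming that they exist. Let $\gamma_i$ be $4$ plus the largest degree difference in $I$. By eq.~\eqref{swap},
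\[
\|u_i-\E[\bar R_I\mid\cF_i]\|_1\le\gamma_i,\qquad\|q_i-q_l\|_1\le\gamma_i\quad(l\in I).
\]
In particular $\tau_l^2\le\tau_i^2+\gamma_i$. For vectors with entries in $[-1,1]$ we have $\|\cdot\|_2^2\le\|\cdot\|_1$. So eq.~\eqref{var} gives $\E\|u_i-q_i\|_2^2\le C(\gamma_i+\tau_i)$. Now
\[
\sigma^2(u_i)-\tau_i^2=(1-2q_i)\cdot(u_i-q_i)-\|u_i-q_i\|_2^2,
\]
and the linear term has mean zero and variance at most $2\tau_i^2$. Therefore $\E|\sigma^2(u_i)-\tau_i^2|\le C(\gamma_i+\tau_i)$.

By (a) and $\phi\ge0$, treating the cases $\sigma^2(u_i)\ge\tau_i^2/2$ and $\sigma^2(u_i)<\tau_i^2/2$ separately,
\[
\phi(u_i)\ge\ln(\sqrt{2\pi}\,\tau_i)-\frac C{\tau_i}-C\,\frac{\ln\tau_i}{\tau_i^2}\,|\sigma^2(u_i)-\tau_i^2|.
\]
With eq.~\eqref{crude}, this gives $\varepsilon_i\le Ct(4^{-t}\gamma_i+2^{-t})$.

The degree gaps between consecutive wide rows add up to at most $N$. For a given $t$, each gap enters at most $2^t$ of the $\gamma_i$. So the rows with this $t$ contribute at most $CNt2^{-t}$. Fewer than $2^t$ of them lack enough successors. By eq.~\eqref{crude} these contribute at most $Ct2^t\le CNt2^{-t}$, because $4^t\le N$. Summing over $t$,
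\begin{equation}
\sum_{i\ \rm wide}\varepsilon_i\le CN\,\frac{\ln K}K.
\label{wide}
\end{equation}

As a first use, take $\omega$ constant and $K$ an absolute constant. Eqs.~\eqref{chain}--\eqref{wide} give $\ln D\le F(q)+CN$. Since $\ln D\ge F(p)$, eqs.~\eqref{pyth} and \eqref{stab} yield
\[
\sum_id(q_i\|p_i)\le2\sum_i[\phi(p_i)-\phi(q_i)]+CN\le\tfrac12\sum_id(q_i\|p_i)+CN.
\]
Hence
\begin{equation}
\sum_id(q_i\|p_i)\le CN.
\label{budget}
\end{equation}

\smallskip\noindent\emph{Step 4: narrow rows in large classes.}
Fix $n_0$, and let $I$ be a narrow degree class of size $n>n_0$. The entries $q_{il}$ with $i\ne l$ in $I$ have a common value $q_I$. Complementing the off-diagonal entries of $A$ preserves $\phi$ and $\sigma$, so in treating this class we may assume $q_I\le\frac12$. Then $q_I\le2K^2/(n-1)$.

The set $Z=\{j:q_{ij}\le\frac12\}$ contains $I$ and is the same for all $i\in I$. The nonnegative integers $T_l=m_Z(R_l)$, $l\in I$, are exchangeable. Their mean and variance are at most $2K^2$, the latter by eq.~\eqref{var}. We take for $\omega$ the list of the totals $\omega_I=\sum_{l\in I}T_l$ over all these classes. A nonnegative integer variable of mean $a$ has entropy at most $\ln[e(1+a)]$, so
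\begin{equation}
H(\omega)\le\frac N{n_0}\ln[e(1+2K^2n_0)].
\label{omega}
\end{equation}

Let $i\in I$, and put $J=\{l\in I:l\ge i\}$ and $m=|J|$. By eq.~\eqref{swap}, each of
\[
u_i-\E[\bar R_J\mid\cF_i],\qquad y_i-\E[\bar R_I\mid\omega],\qquad\E\bar R_J-\E\bar R_I
\]
has expected $\ell^1$ norm $O(q_I)$. Eq.~\eqref{var} then gives $\E\|u_i-y_i\|_2\le C_K/\sqrt m$.

Next, $m_Z$ is affine, and $m_Z(\bar R_I)=\omega_I/n$ is a function of $\omega$. By exchangeability,
\[
\E[m_Z(\bar R_J)-m_Z(\bar R_I)]^2\le2\,{\rm Var}(T_i)/m.
\]
Hence $\E|m_Z(u_i)-m_Z(y_i)|\le C_K/\sqrt m$ as well.

We also have $\E m_Z(y_i)\le2K^2$ and, by (a), $\E\phi(y_i)^2\le C_K$. Apply (c) with $x=y_i$, $x'=u_i$ and a large bound $K_1$ on $m_Z(y_i)$. On the event where its hypotheses fail, use the Markov and Cauchy--Schwarz inequalities. This gives
\[
\varepsilon_i\le\eta+C_K\Big(\frac1{K_1}+\frac1{\delta(K_1,\eta)\sqrt m}\Big)^{1/2}.
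\]
So $\varepsilon_i$ is at most a bounded function of $m$, depending only on $K$, that vanishes as $m\to\infty$. As $i$ runs through $I$, $m$ runs through $n,\dots,1$. The rows of this step therefore contribute at most $No(1)$ as $n_0\to\infty$, uniformly in $\vec k$ for fixed $K$.

\smallskip\noindent\emph{Step 5: narrow rows in small classes.}
For the remaining rows $n_i\le n_0$. Eqs.~\eqref{small} and \eqref{crude} give $\varepsilon_i\le\min(C_K,\eta+C_\eta\tau_i^2)$. Their total is thus at most $o(N)$ if, for every $\kappa>0$, only $o(N)$ of them have $\kappa\le\tau_i\le K$.

Take such a row and a large $K_2$. If $\sigma_i>K_2$, then $d(q_i\|p_i)\ge(K_2-K)^2$ by eq.~\eqref{hell}. If $\sigma_i<1/K_2$, take $Z=\{j:p_{ij}\le\frac12\}$. Then $m_Z(p_i)\le2/K_2^2$ and $m_Z(q_i)\ge\kappa^2$, and the log-sum inequality gives
\[
d(q_i\|p_i)\ge m_Z(q_i)\ln\frac{m_Z(q_i)}{e\,m_Z(p_i)}\ge\kappa^2\ln\frac{\kappa^2K_2^2}{2e}.
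\]
By eq.~\eqref{budget}, the fraction of rows in these two cases tends to zero as $K_2\to\infty$, uniformly in $N$. The rows with $1/K_2\le\sigma_i\le K_2$ number $o(N)$ by (H).

Finally, insert eqs.~\eqref{wide} and \eqref{omega} and Steps 4 and 5 in eq.~\eqref{chain}, and use $F(y)\le\max F$. Letting $N\to\infty$, then $n_0\to\infty$, then $K\to\infty$ proves Proposition 1. \hfill$\square$

\head{From directed to undirected networks}
We prove Proposition 2, for large $N$ without loss of generality. The parity representation and the merging moves below are due to Mehrdad \cite{M1,M2}. What is new is a sublinear bound on the number of odd trails.

Take $A$ uniform as before and put $U=A+A^{\mathsf T}$. Call a pair of nodes empty, single or double according as its entry in $U$ is $0$, $1$ or $2$. The arcs on single pairs give node $v$ equal in- and out-degrees $c_v$. At every node, match these incoming and outgoing arcs uniformly and independently. This splits the single links into closed trails. Now forget the orientations. The resulting \emph{configuration}, consisting of $U$ and a pairing of the single links at each node, has probability
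\[
2^{\#\text{trails}}\Big/\Big(D\prod_vc_v!\Big),
\]
because each trail can be oriented in two ways.

An even trail also has two alternating red--blue colourings, and an odd trail has none. Coloured configurations correspond to ordered pairs of graphs with degrees $\vec k$ and sum $U$, together with one of $\prod_vc_v!$ red--blue pairings. Hence, if $X$ is the number of odd trails,
\begin{equation}
P(X=0)=\Omega^2/D.
\label{parity}
\end{equation}
This proves the first inequality. Note that $X$ is even, because $\sum_ik_i$ is.

Any two odd trails can be merged. If they share a node, change two pairings there. If they are node-disjoint but joined by a single link, do this at both ends of that link, which also absorbs the trail containing it. Otherwise call them \emph{separated}, and write them as periodic walks $(v_t)$ and $(v'_t)$. The entry $U_{v_tv'_t}$ takes values in $\{0,2\}$ and has an odd period in $t$. So it takes the same value at some $t$ and $t+1$. Make these two pairs single. Make $v_tv_{t+1}$ and $v'_tv'_{t+1}$ empty if the common value was $0$, and double if it was $2$. Let the new single links inherit the pairings of the old ones. This \emph{switch} joins the two trails and preserves all $c_v$ and all row sums of $U$.

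Each move lowers $X$ by $2$, lowers the probability by a factor of at most $4$, and can be undone in at most $N^C$ ways. Thus $P(X=m)\le N^CP(X=m-2)$ for $m\ge2$. Since $P(X\le2\E X)\ge\frac12$, we get $-\ln P(X=0)\le C(1+\E X)\ln N$. It remains to show that
\begin{equation}
\E X\le CN^{15/16}\ln N.
\label{odd}
\end{equation}
Put $\ell=N^{1/8}$ and $\Delta=N^{3/16}$. Call a trail short if it has at most $\ell$ links. Call a node low if $c_v\le\Delta$ and high if $c_v>\Delta^2$. We distinguish four kinds of trails. For the first three we condition on $A$.

(i) \emph{Long trails.} Given the matchings at the other nodes, the trails through $v$ are the cycles of a uniform permutation of $c_v$ objects. The expected number of node--trail incidences is therefore at most $N(1+\ln N)$. A long trail has at least $\sqrt\ell$ nodes, so the expected number of long trails is at most $CN\ln N/\sqrt\ell$.

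(ii) \emph{Short trails without low nodes.} Start from an arc $a$ leaving a node $v$ that is not low, and reveal the matchings as the trail is followed. During the first $\ell$ steps, a given arc leaving a non-low node $v'$ is chosen with conditional probability at most $2/c_{v'}$. To close, the trail must at some step take the only arc from its current node to $v$, and then take $a$. This has probability at most $\ell(2/\Delta)(2/c_v)$. Summing over $a$ gives at most $4N\ell/\Delta$.

(iii) \emph{Short trails with a low node and a high node.} Start from one of the at most $N\Delta$ arcs $a$ leaving low nodes. Follow the trail backwards, for at most $\ell$ steps, until it first reaches an arc $b$ leaving a high node. Nothing has been revealed at that node. Then follow the trail forwards from $a$. To close within $\ell$ steps it must choose $b$, which has probability at most $2\ell/\Delta^2$. The total is at most $2N\ell/\Delta$.

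(iv) \emph{Short odd trails without high nodes.} Let $Y$ be their number. Each has at most $2\ell\Delta^2$ neighbouring nodes along single links, and a node lies on at most $\Delta^2$ of these trails. So at least $Y(Y-2\ell\Delta^4)$ ordered pairs of them are separated. Switching such a pair halves the probability and produces a trail with at most $2\ell$ links. Given that trail, the switch can be undone in at most $C\ell^2$ ways. By (i) the expected number of trails is at most $N(1+\ln N)$, so
\[
\E[Y(Y-2\ell\Delta^4)]\le C\ell^2N\ln N.
\]
Hence $\E Y\le2\ell\Delta^4+C\ell\sqrt{N\ln N}\le CN^{7/8}$.

Adding the four bounds gives eq.~\eqref{odd}. This proves Proposition 2 and the theorem. \hfill$\square$

\head{Unipartite networks}
We now evaluate $B_N$. Taking $q=p$ in eq.~\eqref{BN}, and using eq.~\eqref{stab} and (b), we find
\begin{equation}
\sum_i\Big[\phi(p_i)-\frac C{1+\sigma_i}\Big]\le B_N\le\sum_i\phi(p_i)\le\sum_ig(k_i).
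\label{sandwich}
\end{equation}
So the Poisson formula is an upper bound for every degree sequence. Eq.~\eqref{sandwich} and (a) also give the following at once.

\stmt{Corollary 1} \emph{If $\#\{i:\sigma_i\le K\}=o(N)$ for every $K$, then}
\[
S_N=\tfrac12\sum_i\ln(1+2\pi\sigma_i^2)+o(N).
\]

This is a diagonal form of the Gaussian formula of \cite{SG,GHR18}. It is exact through order $N$, and it allows link probabilities arbitrarily close to $0$ and $1$. We next find the range of eq.~\eqref{poisson}.

\stmt{Corollary 2} \emph{Eq.~\eqref{poisson} holds whenever $k_{\max}=o(N/\ln N)$, and it can fail when $k_{\max}$ is of order $N/\ln N$. If $\ln(1+k_i)$ is uniformly integrable under the empirical degree distribution, for instance if the mean degree is bounded, then eq.~\eqref{poisson} holds if and only if $k_{\max}=o(N)$.}

\smallskip\noindent\emph{Proof.}
Order the degrees as $k_1\ge\dots\ge k_N$. If $l<i$ and $j\ne i,l$, then $p_{lj}\ge p_{ij}$. Otherwise some $j'\ne i,l$ has $p_{lj'}>p_{ij'}$, and moving both pairs of entries slightly towards each other stays in $\cQ$ and raises the entropy. Summing over $l$ gives $p_{ij}\le k_{\max}/(i-1)$.

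Suppose $k_{\max}=o(N)$, so that eq.~\eqref{main} applies. Let $t_i$ be the $i$th term of eq.~\eqref{BN} at a minimizer $q$. By eq.~\eqref{sandwich} we only need to bound $\sum_it_i$ from below. Fix a small $\epsilon$ and a large $K$.

For $i>\epsilon N$ we have $\max_jp_{ij}\to0$ uniformly, so $\sigma_i^2=(1-o(1))k_i$. If $k_i>K$, then eq.~\eqref{stab}, (a) and Stirling's formula give $t_i\ge g(k_i)-C/\sqrt K-o(1)$. If $k_i\le K$, then either $d(q_i\|p_i)\ge2g(K)$, or $\max_jq_{ij}\to0$ and (b) applies. In both cases $t_i\ge g(k_i)-o(1)$.

For $2k_{\max}+1<i\le\epsilon N$ we have $\sigma_i^2\ge k_i/2$, so $t_i\ge g(k_i)-C$. For the first $2k_{\max}+1$ nodes we use $t_i\ge0$, and their $g(k_i)$ add up to $o(N)$ under either hypothesis. Letting $N\to\infty$, and then $\epsilon\to0$ and $K\to\infty$, proves eq.~\eqref{poisson}.

Conversely, assume uniform integrability and $k_1\ge\alpha N$ along a subsequence. At least $\alpha N/2$ nodes have $p_{i1}\ge\alpha/2$, and at least half of these have degree below a constant. For them (b) gives $\phi(p_i)\le g(k_i)-c'$, with $c'>0$ independent of $N$. The first part of the theorem and eq.~\eqref{sandwich} then show that eq.~\eqref{poisson} fails.

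Finally, let $N$ be even, and take $n=\lfloor N/\ln N\rfloor$ hubs of degree $n$ and $N-n$ nodes of degree $1$. This sequence is graphical. On average a hub has at most $N/n$ links to non-hubs, and so misses at most $N/n$ other hubs. Thus $\sigma_i^2\le2N/n$ and $\phi(p_i)=O(\ln\ln N)$, whereas $g(n)\sim\frac12\ln N$. So $S_N\le\sum_ig(k_i)-(\frac12-o(1))N$. \hfill$\square$
\smallskip

Our first example is a \emph{scale-free network}, with $\#\{i:k_i\ge k\}\le CNk^{1-\gamma}$ and limiting degree distribution $f$. Uniform integrability holds for every $\gamma>1$. Hence $s=\lim S_N/N=\sum_kf(k)g(k)$ for any cut-off $o(N)$. For $\gamma>2$ the tail bound already forces $k_{\max}=o(N)$, and no cut-off is needed.

Our second example has a \emph{condensate}: one hub of degree $(\alpha+o(1))N$, with $0<\alpha<1$, and $N-1$ nodes of fixed degree $k\ge1$. Only one matrix in $\cQ$ is invariant under permutations of the latter nodes. By convexity it is both $p$ and a minimizer in eq.~\eqref{BN}. In each ordinary row, the law $\mu$ selects the hub with probability $\alpha+o(1)$ and selects the other neighbours uniformly. Evaluating its entropy gives
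\[
s=\ln k!-\alpha\ln k+(k-\alpha)\big[1-\ln(k-\alpha)\big].
\]
This interpolates between $g(k)$ at $\alpha=0$ and $g(k-1)$ at $\alpha=1$.

Our third example shows that \emph{{\rm(H)} cannot be dropped}. It embeds the $2\times2$ blocks that are extremal for the Bethe permanent \cite{AR}. Take groups $a=1,\dots,N/4$, each with two cores of degree $N-2a$ and two leaves of degree $2a-1$. To realize these degrees, link all cores to each other, link each core to all leaves of later groups, and match cores to leaves within each group.

Give cores weight $\theta_i=1/a$ and leaves weight $\theta_i=-1/a$. The sum $\sum_{i<j}(\theta_i+\theta_j)q_{ij}$ is constant on $\cQ$, and our graph contains every pair of positive weight and none of negative weight. So only the four core--leaf pairs within each group can vary, and they form a doubly stochastic block. It follows that $\Omega=2^{N/4}$, $S_{\rm can}=N\ln2$ and $F=0$ on $\cQ$. Hence $B_N=N\ln2$, while $S_N=\frac34N\ln2$. Here every node has $n_i=2$ and $\sigma_i^2=\frac12$.

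\head{Bipartite networks}
In \cite{SMHG} the degrees of a bipartite graph are fixed on one side only. The theorem covers constraints on both sides. Let the sides have $N$ and $M$ nodes, and add $N-1$ to every degree on the first side. The degree sums of the two sides then differ by $N(N-1)$. This forces every matrix in $\cQ$ to be complete on the first side and empty on the second. Forced entries change none of $\Omega$, $S_{\rm can}$, $\sigma_i$ and $\phi$. The theorem therefore holds for bipartite graphs, with $N+M$ in place of $N$. In particular, eq.~\eqref{main} holds for all realizable degrees with $o((N+M)^2)$ links.

\head{Which constraints break equivalence}
The mechanism identified in \cite{SMHG} is an extensive number of local constraints. The next criterion says exactly how much each constraint counts. It does not require (H).

\stmt{Corollary 3} \emph{For arbitrary graphical sequences, $S_N=o(N)$ if and only if $\sum_i\ln(1+\sigma_i^2)=o(N)$.}

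\smallskip\noindent\emph{Proof.}
Sufficiency follows from the first part of the theorem and eqs.~\eqref{sandwich} and \eqref{small}. For necessity, let $E_i$ be the event that node $i$ has degree $k_i$. Each link affects two of these events, so Finner's generalized H\"older inequality \cite{Finner} gives $P_{\rm can}(\bigcap_iE_i)\le\prod_iP_{\rm can}(E_i)^{1/2}$. By Fourier inversion,
\[
P_{\rm can}(E_i)\le\frac1{2\pi}\int_{-\pi}^\pi e^{-\sigma_i^2(1-\cos t)}dt\le(1+\sigma_i^2)^{-c}.
\]
Eq.~\eqref{SN} now gives $S_N\ge\frac c2\sum_i\ln(1+\sigma_i^2)$. \hfill$\square$

\head{Conclusion}
The relative entropy per node of a network with given degrees is the value of the convex problem \eqref{BN}. This holds for every network of vanishing link density and for every dense network satisfying (H). The structural cut-off $\sqrt N$ plays no role: at bounded mean degree, the Poisson value survives until some hub reaches a positive fraction of the nodes. Two questions remain open. We have no explicit rate for the error in eq.~\eqref{main}. And when (H) fails, we know that the ensembles are nonequivalent and that $B_N$ is an upper bound up to $o(N)$, but we have no general formula for $s$.

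\begin{thebibliography}{99}
\bibitem{Touchette} H. Touchette, J. Stat. Phys. \textbf{159}, 987 (2015).
\bibitem{SMHG} T. Squartini, J. de Mol, F. den Hollander and D. Garlaschelli, Phys. Rev. Lett. \textbf{115}, 268701 (2015); arXiv:1501.00388.
\bibitem{GHR17} D. Garlaschelli, F. den Hollander and A. Roccaverde, \emph{Ensemble nonequivalence in random graphs with modular structure}, arXiv:1603.08759.
\bibitem{SG} T. Squartini and D. Garlaschelli, \emph{Reconnecting statistical physics and combinatorics beyond ensemble equivalence}, arXiv:1710.11422.
\bibitem{GHR18} D. Garlaschelli, F. den Hollander and A. Roccaverde, \emph{Covariance structure behind breaking of ensemble equivalence in random graphs}, arXiv:1711.04273.
\bibitem{MW} B. D. McKay and N. C. Wormald, Combinatorica \textbf{11}, 369 (1991).
\bibitem{GW} P. Gao and N. Wormald, \emph{Enumeration of graphs with a heavy-tailed degree sequence}, arXiv:1404.1250.
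\bibitem{LW} A. Liebenau and N. Wormald, \emph{Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph}, arXiv:1702.08373.
\bibitem{BH} A. Barvinok and J. A. Hartigan, \emph{The number of graphs and a random graph with a given degree sequence}, arXiv:1003.0356.
\bibitem{IM} M. Isaev and B. D. McKay, \emph{Asymptotic enumeration of graph factors by cumulant expansion}, arXiv:2508.18731.
\bibitem{AB} K. Anand and G. Bianconi, \emph{Gibbs entropy of network ensembles by cavity methods}, arXiv:1001.4717.
\bibitem{M1} B. Mehrdad, \emph{Graphs versus loopless digraphs with a given degree sequence, and convergence of uniformly random graphs at every density}, arXiv:2611.02191.
\bibitem{M2} B. Mehrdad, \emph{A sharp inequality between permanents and hafnians, and graphs with a given degree sequence}, arXiv:2612.49452.
\bibitem{Pitman} J. Pitman, J. Combin. Theory Ser. A \textbf{77}, 279 (1997).
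\bibitem{CDL} X.-H. Chen, A. P. Dempster and J. S. Liu, Biometrika \textbf{81}, 457 (1994).
\bibitem{Gurvits} L. Gurvits, \emph{On multivariate Newton-like inequalities}, arXiv:0812.3687.
\bibitem{Vontobel} P. O. Vontobel, IEEE Trans. Inf. Theory \textbf{59}, 1866 (2013).
\bibitem{SV} D. Straszak and N. K. Vishnoi, \emph{Belief propagation, Bethe approximation and polynomials}, arXiv:1708.02581.
\bibitem{AOG} N. Anari and S. Oveis Gharan, \emph{A generalization of permanent inequalities and applications in counting and optimization}, arXiv:1702.02937.
\bibitem{Rad} J. Radhakrishnan, J. Combin. Theory Ser. A \textbf{77}, 161 (1997).
\bibitem{AR} N. Anari and A. Rezaei, \emph{A tight analysis of Bethe approximation for permanent}, Proc. FOCS 2019.
\bibitem{ACSS} N. Anari, M. Charikar, K. Shiragur and A. Sidford, \emph{The Bethe and Sinkhorn permanents of low rank matrices and implications for profile maximum likelihood}, Proc. COLT 2021.
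\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett, J. Amer. Math. Soc. \textbf{22}, 521 (2009).
\bibitem{Finner} H. Finner, Ann. Probab. \textbf{20}, 1893 (1992).
\end{thebibliography}

\end{document}
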